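\documentclass[reqno,oneside,10pt]{amsart}
\usepackage{amssymb,tikz-cd}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\atl}{\mathsf{aTL}}
\newcommand{\W}{\mathsf W}
\newcommand{\X}{\mathsf X}
\newcommand{\Ls}{\mathsf L}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\leads}{\rightsquigarrow}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title[Spin chains and two filtrations]{Spin chains as affine Temperley-Lieb modules:\\ a proof by two filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each magnetisation sector of the twisted XXZ chain is a module over the affine Temperley-Lieb algebra. Pinet and Saint-Aubin found the Loewy diagrams of these modules for all values of the anisotropy $q$ and the twist $z$. We give a short proof of their theorem. A sector is filtered according to the length of the chains from which its states can be created, and the layers turn out to be explicit quotients of the cellular modules of Graham and Lehrer. Duality gives a second filtration, and the two together determine every submodule. The main computation is the effect of a translation on the number of inversions of a word of spins. Neither quantum groups nor extension groups are used.
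\end{abstract}

\maketitle

\begin{center}{\scshape List of common symbols}

\medskip
\begin{tabular}{rl}
$\lambda_N$, $\preceq$ & the labels $(d,z)$ and their order (section \ref{sec:main})\\
$A_j$, $B_j$ & the successors of $(d,z)$ of type A and of type B (section \ref{sec:main})\\
$\atl_{m,n}$, $\atl_N$ & the span of the $(m,n)$-diagrams, the algebra $\atl_{N,N}$ (subsection \ref{sub:diagrams})\\
$\W_\mu$, $\Ls_\mu$ & cellular and simple modules (subsection \ref{sub:diagrams}, theorem \ref{thm:GL})\\
$\X^\pm_{n;d,z}$ & sectors of the chain with $n$ sites (subsection \ref{sub:action})\\
$\supp M$, $\leads$ & the composition factors of $M$ and their order (subsection \ref{sub:multfree})
\end{tabular}
\end{center}

\section{Introduction}

The Hamiltonian of the periodic XXZ chain is a sum of nearest-neighbour terms that satisfy the Temperley-Lieb relations. With the twisted translation, these terms define an action of the affine Temperley-Lieb algebra $\atl_N$ on $(\CC^2)^{\otimes N}$, which goes back to Pasquier and Saleur \cite{PS}. The action depends on two non-zero complex numbers $q$ and $z$ and on a sign. It preserves the total spin, so the chain splits into sectors $\X^\pm_{N;d,z}$.

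For generic parameters, a sector is isomorphic to a cellular module $\W_{N;d,z}$ of Graham and Lehrer \cite{GL}. Morin-Duchesne and Saint-Aubin \cite{MDSA} gave an explicit morphism between the two and found when it is invertible. Gainutdinov, Read and Saleur \cite{GRS} observed, at $q=i$, that the chain and the cellular modules differ by the direction of half the arrows in their Loewy diagrams, as Fock and Verma modules do for the Virasoro algebra \cite{FF}. The general theorem is due to Pinet and Saint-Aubin \cite{PSA}.

Their proof, the only one we know, goes through Lusztig's quantum group. It realises the projective modules of that algebra, derives fusion rules, and obtains exact sequences of intertwiners between sectors. Three separate inductions follow. The last one excludes unwanted arrows with a vanishing result for $\mathrm{Ext}^1$, drawn from work then in preparation \cite[Lemma 5.2]{PSA}. The values $q=\pm1$ and two exceptional sectors at $q=\pm i$ need further arguments.

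The proof given here lets the length of the chain vary. Diagrams send states of short chains to states of long ones. Modulo the states obtained in this way, a sector has dimension at most one, and a few lines decide when this dimension is one. The resulting filtration has the same layers as a natural filtration of the cellular module, stacked in the opposite order. It and its dual give both the presence and the absence of every arrow. Apart from standard facts on diagrams and characters, the only input is the description of the cellular modules in \cite{GL}, which is also the starting point of \cite{PSA}. No result of \cite{PSA} or \cite{MDSA} is assumed.

Several ingredients are borrowed. Working with all lengths at once is the method of \cite{GL}, and Ikhlef and Morin-Duchesne \cite{IMD} treat the XXZ chains as such a family of modules. The formula for the action is the oriented loop expansion of Baxter, Kelland and Wu \cite{BKW}. The duality is the composite of the two used in \cite{PSA}, and the linear form of lemma \ref{lem:top} is, up to a scalar, their divided-power intertwiner in the case of a one-dimensional target. An analogue of lemma \ref{lem:factors} for the blob algebra is due to Ryom-Hansen \cite{RH}. The idea of playing a module against its dual is taken from the study of Fock modules \cite{FF}. What we believe to be new is theorem \ref{thm:filt} and its use to derive the Loewy diagrams.

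Section \ref{sec:main} states the results and section \ref{sec:chain} sets up the modules. Section \ref{sec:filt} constructs the filtration, and section \ref{sec:struc} reads the Loewy diagrams from it. A few consequences are gathered in section \ref{sec:concl}. An appendix contains a dimension count for the two exceptional cellular modules.

\section{The main results}\label{sec:main}

We first fix the labels and recall what is needed from \cite{GL}. We then state the theorem of \cite{PSA} and the filtration from which it will follow. The modules themselves are defined in section \ref{sec:chain}.

Let $q\in\CC^\times$ and $N\geq1$. A \emph{pair} is an element $(d,z)$ of $\ZZ_{\geq0}\times\CC^\times$, and $d$ is its \emph{level}. Let $\lambda_N$ be the set of pairs whose level is at most $N$ and has the parity of $N$. For $m\geq1$ and $t=d+2m$, the pair $(t,x)$ is an \emph{A-successor} or a \emph{B-successor} of $(d,z)$ if, respectively,
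\[
\text{(A)}\quad z^2=q^t,\ \ x=zq^{-m}\qquad\text{or}\qquad\text{(B)}\quad z^2=q^{-t},\ \ x=zq^{m}.
\]
These relations generate a partial order $\preceq$. When $q^2=-1$, the two pairs $(0,\pm q)$ are called \emph{problematic}. Each $\mu=(d,z)\in\lambda_N$ labels a cellular module $\W_\mu=\W_{N;d,z}$ and two sectors $\X^\pm_\mu=\X^\pm_{N;d,z}$.

\begin{theorem}[Graham and Lehrer {\cite[\S2, Theorems 3.4 and 5.1]{GL}}]\label{thm:GL}
Let $\mu\in\lambda_N$.
\begin{enumerate}
\item If $\mu$ is not problematic, $\W_\mu$ has a simple head $\Ls_\mu$. These simple modules are pairwise non-isomorphic, except that $\Ls_{(0,z)}=\Ls_{(0,z^{-1})}$.
\item If $\mu\preceq\nu\in\lambda_N$, there is an injective morphism $\W_\nu\to\W_\mu$.
\item If $\mu$ is not problematic, the composition factors of $\W_\mu$ are the $\Ls_\nu$ with $\mu\preceq\nu\in\lambda_N$, each with multiplicity one.
\end{enumerate}
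\end{theorem}

Part (3) also holds for a problematic $\mu$ once $\Ls_\mu$ is left out (lemma \ref{lem:problematic}). We refer to a composition factor $\Ls_\nu$ by its label $\nu$.

Fix $(d,z)\in\lambda_N$. The pairs above it are arranged in one of the following ways.

\smallskip
\noindent(a) If $q$ is not a root of unity, $(d,z)$ has at most one successor $(t,x)$. The latter has none, because $x^2=q^{\pm d}$. We also place in case (a), for any $q$, the pairs that have no successor.

\smallskip
\noindent(b) Otherwise $q^2$ has finite order $\ell$, and there are unique $k,k'\in\{1,\dots,\ell\}$ with $z^2=q^{d+2k}$ and $z^{-2}=q^{d+2k'}$. Write $[m,m']=(d+2m+2m',\,zq^{m'-m})$, so that $[m,m']=[n,n']$ exactly when $m-n=n'-m'\in\ell\ZZ$. By substitution in (A) and (B), the A-successors of $[m,m']$ are the $[n,m']$ with $n>m$ and $m+n\equiv k\pmod\ell$. Its B-successors are the $[m,n']$ with $n'>m'$ and $m'+n'\equiv k'\pmod \ell$. For $j\geq0$, put
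\[
D_j=[j\ell,0],\qquad S_j=[k+j\ell,0],\qquad T_j=[j\ell,k'],\qquad H_j=[k+j\ell,k'].
\]
These are the pairs $(d_j,z_j)$, $(s_j,y_j)$, $(t_j,x_j)$ and $(h_j,v_j)$ of \cite{PSA}. Starting from $D_0=(d,z)$, the rule just given produces the following orders.
\begin{itemize}
\item[(i)] If $k=k'=\ell$, that is, $q^d=z^2=z^{-2}$:
\[D_0\prec D_1\prec D_2\prec\cdots.\]
\item[(ii)] If $k<\ell=k'$ or $k'<\ell=k$, that is, $q^d$ equals only $z^{-2}$ or only $z^2$, then respectively
\[D_0\prec S_0\prec D_1\prec S_1\prec\cdots\qquad\text{or}\qquad D_0\prec T_0\prec D_1\prec T_1\prec\cdots.\]
\item[(iii)] If $k,k'<\ell$, that is, $q^d\neq z^{\pm2}$:
\[D_0\prec\{S_0,T_0\}\prec\{H_0,D_1\}\prec\{S_1,T_1\}\prec\{H_1,D_2\}\prec\cdots,\]
where two pairs within the same braces are distinct and incomparable.
\end{itemize}
The problematic pairs fall in subcase (iii), with $\ell=2$ and $k=k'=1$.

\begin{theorem}[Pinet and Saint-Aubin {\cite[Theorem 2.4]{PSA}}]\label{thm:main}
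Let $q\in\CC^\times$ and $(d,z)\in\lambda_N$. The modules $\X^+_{N;d,z}$, $\X^-_{N;d,z}$ and $\W_{N;d,z}$ have the same composition factors. The Loewy diagrams of the first two differ by the reversal of all arrows. That of $\X^+_{N;d,z}$ is the following, with the nodes of level greater than $N$ deleted.

\smallskip
\noindent{\upshape(a)} It is the single node $(d,z)$ if there is no successor. It is $(t,x)\to(d,z)$ if $(t,x)$ is an A-successor, and $(d,z)\to(t,x)$ if $(t,x)$ is a B-successor.

\smallskip
\noindent{\upshape(b)} In subcase {\upshape(i)} there is no arrow, and the module is the direct sum of the $\Ls_{D_j}$. In subcase {\upshape(ii)} the diagram is, respectively,
\[
D_0\leftarrow S_0\to D_1\leftarrow S_1\to\cdots\qquad\text{or}\qquad D_0\to T_0\leftarrow D_1\to T_1\leftarrow\cdots.
\]
In subcase {\upshape(iii)} the arrows are $S_j\to\mu\to T_j$ for $\mu\in\{H_{j-1},D_j,H_j,D_{j+1}\}$, with $H_{-1}$ omitted:
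\[
\begin{tikzcd}[column sep=small,row sep=small]
 & S_0 \ar[dl]\ar[dr]\ar[drr] & & & S_1 \ar[dll]\ar[dl]\ar[dr]\ar[drr] & & & \\
D_0 \ar[dr] & & H_0 \ar[dl]\ar[drr] & D_1 \ar[dll]\ar[dr] & & H_1 \ar[dl] & D_2 \ar[dll] & \cdots\\
 & T_0 & & & T_1 & & &
\end{tikzcd}
\]
If $(d,z)$ is problematic, the node $D_0$ is deleted as well, and for $N=2$ there is an arrow $S_0\to T_0$.
\end{theorem}

Put $A_0=B_0=(d,z)$. Let $A_1,A_2,\dots$ be the A-successors of $(d,z)$ in order of increasing level, and $B_1,B_2,\dots$ its B-successors. In case (b), $A_{j+1}=S_j$ and $B_{j+1}=T_j$, where $S_j=D_{j+1}$ if $k=\ell$ and $T_j=D_{j+1}$ if $k'=\ell$. Both sequences are thus increasing for $\preceq$, and theorem \ref{thm:GL} gives inclusions
\[
\W_{A_0}\supset\W_{A_1}\supset\W_{A_2}\supset\cdots\qquad\text{and}\qquad\W_{B_0}\supset\W_{B_1}\supset\W_{B_2}\supset\cdots.
\]
A term is read as $0$ if its label does not exist or has level greater than $N$. The sectors are built from the same layers in the opposite order.

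\begin{theorem}\label{thm:filt}
Let $A_r$ be the last of the $A_j$ in $\lambda_N$. There are submodules $0=F_{-1}\subset F_0\subset\dots\subset F_r=\X^+_{N;d,z}$ such that
\[
F_j/F_{j-1}\simeq\W_{A_j}/\W_{A_{j+1}}\qquad(0\leq j\leq r).
\]
The same holds for $\X^-_{N;d,z}$, with the $B_j$ in place of the $A_j$.
\end{theorem}

\section{The XXZ spin chain as a module over the diagram category}\label{sec:chain}

This section defines the modules and lets diagrams act between chains of different lengths. It ends with the little that we need on duality and on Loewy diagrams.

\subsection{The affine Temperley-Lieb algebra}\label{sub:diagrams}

Take a rectangle whose top and bottom edges are glued along a \emph{seam}. Mark $m$ points on its left side and $n$ on its right side, numbered from the top. An \emph{$(m,n)$-diagram} is an isotopy class of disjoint curves joining these points two by two, possibly with non-contractible loops. Let $\atl_{m,n}$ be the vector space with these diagrams as basis. The product $vw$ is formed by placing $v$ to the left of $w$ and replacing each contractible loop by the factor $\beta=-q-q^{-1}$. The affine Temperley-Lieb algebra is $\atl_N=\atl_{N,N}$.

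For $n\geq1$, the diagram $\Omega_n\in\atl_n$ joins the right point $i+1$ to the left point $i$, and the right point $1$ to the left point $n$ across the seam. The diagram $\Omega_0$ is a single non-contractible loop. For $1\leq i<n$, the diagram $c_i\in\atl_{n,n-2}$ joins the left points $i$ and $i+1$, and has $n-2$ lines running from left to right, no curve meeting the seam. Its left-right mirror image is $c_i^\dagger$. The elements $e_i=c_ic_i^\dagger$ and $\Omega_N^{\pm1}$ generate $\atl_N$ \cite{Green}.

An $(m,n)$-diagram is \emph{monic} if $n$ of its curves join the two sides. We use three elementary facts.
\begin{itemize}
\item[(D1)] A non-monic $(m,n)$-diagram lies in $\atl_{m,n'}\atl_{n',n}$ for some $n'<n$. (Take for $n'$ the number of curves joining the two sides.)
\item[(D2)] An $(n,n')$-diagram with $n'<n$ has the form $\Omega_n^jc_1w$. (Pull out an innermost arc on the left side.)
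\item[(D3)] If $0<n\leq N$ and $n\equiv N\pmod 2$, there are $v\in\atl_{N,n}$ and $v'\in\atl_{n,N}$ with $v'v=\mathrm{id}$. (Iterate $c_2^\dagger c_1=\mathrm{id}$.)
\end{itemize}

The \emph{cellular module} $\W_{N;d,z}$ is the quotient of $\atl_{N,d}$ by the non-monic diagrams and by the relations
\begin{equation}\label{eq:twist}
w\,\Omega_d=z^{-1}w\quad\text{if }d>0,\qquad\qquad w\,\Omega_0=(z+z^{-1})w\quad\text{if }d=0.
\end{equation}
It has a basis of $\binom{N}{(N-d)/2}$ monic diagrams that does not depend on $z$. In this basis, the matrix entries of any diagram are Laurent polynomials in $z$.

\subsection{The action on the chains}\label{sub:action}

The sector $\X^\pm_{n;d,z}$ has as basis the words $\ket{\eps}=\ket{\eps_1\dots\eps_n}$ with $\eps_i=\pm1$ and $\sum_i\eps_i=d$. Its dimension is $\binom{n}{(n-d)/2}$. As in \cite{PSA}, the algebra $\atl_n$ acts by
\begin{equation}\label{eq:action}
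\begin{aligned}
e_i\ket{\dots\eps_i\eps_{i+1}\dots}&=\delta_{\eps_i+\eps_{i+1},0}\big(\ket{\dots\eps_{i+1}\eps_i\dots}-q^{\pm\eps_i}\ket{\dots\eps_i\eps_{i+1}\dots}\big),\\
\Omega_n\ket{\eps_1\dots\eps_n}&=z^{-\eps_1}\ket{\eps_2\dots\eps_n\eps_1}.
\end{aligned}
\end{equation}
Replacing $q$ by $q^{-1}$ exchanges $\X^+$ with $\X^-$ and condition (A) with condition (B). It changes neither the algebra nor the cellular modules.

\begin{remark}
The first relation of \eqref{eq:twist} is printed in \cite[\S3.1]{PSA} with $z$ in place of $z^{-1}$. Since $\Omega_N$ acts by $z^{-1}$ on the line $\X^\pm_{N;N,z}$, the case $d=N$ of theorem \ref{thm:main} requires our normalisation. The two choices differ by the relabelling $(d,z)\mapsto(d,z^{-1})$ of the cellular modules. This relabelling preserves $\preceq$, so theorem \ref{thm:GL} holds for both.
\end{remark}

We now extend the action to maps $\X^+_{n;d,z}\to\X^+_{m;d,z}$. Choose $u$ with $u^2=-q$, and draw an $(m,n)$-diagram $w$ with smooth curves that are horizontal at the marked points. Let $o$ be an orientation of all its curves. Write $+$ at a marked point where the curve runs leftwards, and $-$ where it runs rightwards. This gives a word $\eps^R(o)$ on the right and a word $\eps^L(o)$ on the left, with the same sum. Let $\pi\tau(o)$ be the total counterclockwise rotation of the tangents. Let $\kappa(o)$ be the number of downward crossings of the seam minus the number of upward ones. Set
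\[
w\ket\eps=\sum_{o\,:\,\eps^R(o)=\eps}u^{\tau(o)}z^{\kappa(o)}\,\ket{\eps^L(o)}.
\]
The integers $\tau$ and $\kappa$ are invariant under isotopy and additive under concatenation. The two orientations of a contractible loop contribute $u^2+u^{-2}=\beta$. Hence $(vw)\ket\eps=v(w\ket\eps)$.

With this rule, $c_i$ inserts the vector
\begin{equation}\label{eq:cup}
u\ket{+-}+u^{-1}\ket{-+}=u^{-1}\big(\ket{-+}-q\ket{+-}\big)
\end{equation}
at the positions $i,i+1$, and $c_i^\dagger$ erases the spins at these positions with the weight $\delta_{\eps_i+\eps_{i+1},0}\,u^{\eps_i}$. So $e_i$ and $\Omega_n$ act as in \eqref{eq:action}. The loop $\Omega_0$ acts on $\X^+_{0;0,z}=\CC$ by $z+z^{-1}$.

\subsection{Duality}\label{sub:dual}

Rotating diagrams by a half-turn defines an anti-involution $\sigma$ of $\atl_N$, with $\sigma(e_i)=e_{N-i}$ and $\sigma(\Omega_N)=\Omega_N$. For a finite-dimensional module $M$, let $M^\vee$ be the dual space with the action $(wf)(\xi)=f(\sigma(w)\xi)$. This functor is exact and contravariant, and it sends simple modules to simple modules. Let $\langle\ ,\ \rangle$ be the pairing of $\X^+_\mu$ with $\X^-_\mu$ for which $\ket{\eps_1\dots\eps_N}$ is dual to $\ket{\eps_N\dots\eps_1}$. By \eqref{eq:action}, $\langle w\xi,\eta\rangle=\langle\xi,\sigma(w)\eta\rangle$ when $w$ is $e_i$ or $\Omega_N$. Therefore
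\begin{equation}\label{eq:dual}
(\X^-_\mu)^\vee\simeq\X^+_\mu.
\end{equation}

\subsection{Modules without multiplicities}\label{sub:multfree}

Let $M$ be a finite-dimensional module whose composition factors all have multiplicity one, and let $\supp M$ be the set of these factors. For $\mu,\nu\in\supp M$, write $\mu\leads\nu$ if every submodule whose support contains $\mu$ also has $\nu$ in its support. The \emph{Loewy diagram} of $M$ has an arrow $\mu\to\nu$ when $\mu\neq\nu$, $\mu\leads\nu$, and no third factor lies between them. Part (1) of the next lemma is standard (compare \cite{Alperin}).

\begin{lemma}\label{lem:order}
\begin{enumerate}
\item The relation $\leads$ of a subquotient of $M$ is the restriction of that of $M$.
\item If $\nu\in\supp\W_\mu$, then $\W_\nu$ is the smallest submodule of $\W_\mu$ whose support contains $\nu$. In particular, the relation $\leads$ of $\W_\mu$ is $\preceq$.
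\end{enumerate}
\end{lemma}

\begin{proof}
For submodules $U$ and $V$ of $M$, the support of $U+V$ is $\supp U\cup\supp V$. The exact sequence $0\to U\cap V\to U\oplus V\to U+V\to0$ then shows that the support of $U\cap V$ is $\supp U\cap\supp V$.

(1) The submodules of $M'/M''$ are the $((U\cap M')+M'')/M''$, with $U$ a submodule of $M$. Their supports are the sets $\supp U\cap\supp(M'/M'')$.

(2) If $\nu\in\supp U$, then $\nu\in\supp(U\cap\W_\nu)$. But $\nu$ is the head of $\W_\nu$ and occurs there only once, so it occurs in no proper submodule of $\W_\nu$. Thus $U\supseteq\W_\nu$.
\end{proof}

It also follows that a submodule is determined by its support, and that the supports of submodules are the sets closed under $\leads$. In particular, a module whose diagram has no arrow is semisimple.

\section{The filtration of the XXZ spin chain}\label{sec:filt}

This section proves theorem \ref{thm:filt}. Write $\X(n)=\X^+_{n;d,z}$, where $n$ always has the parity of $d$. This space is zero for $n<d$.

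\subsection{States that come from shorter chains}

Define
\[
C(n)=\sum_{n'<n}\atl_{n,n'}\,\X(n')\ \subseteq\ \X(n).
\]

\begin{lemma}\label{lem:top}
Let $n=d+2m$ with $m\geq0$. If $m=0$ or $z^2=q^n$, then $\X(n)/C(n)$ has dimension one, and $\Omega_n$ acts on it by $(zq^{-m})^{-1}$, or by $z+z^{-1}$ if $n=0$. Otherwise $C(n)=\X(n)$.
\end{lemma}

\begin{proof}
If $m=0$, then $C(n)=0$ and $\X(n)=\CC\ket{+\dots+}$, and the claim is clear. Let $m\geq1$ and $K=\sum_{i=1}^{n-1}c_i\X(n-2)$. By \eqref{eq:cup}, $K$ is spanned by the vectors
\[
\ket{\dots-+\dots}-q\,\ket{\dots+-\dots}.
\]
Modulo $K$, every word is therefore a multiple of $\ket{+\dots+-\dots-}$. Moreover $K$ is killed by the non-zero linear form
\[
\phi\ket\eps=q^{\inv(\eps)},\qquad\inv(\eps)=\#\{i<j\ :\ \eps_i=-,\ \eps_j=+\}.
\]
So $K$ is the hyperplane $\ker\phi$. By (D2), $C(n)=\sum_j\Omega_n^jK$. Hence $C(n)=K$ if $\phi\circ\Omega_n$ is a multiple of $\phi$, and $C(n)=\X(n)$ if it is not.

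Each word has $m$ minus signs and $n-m\geq1$ plus signs. Moving its first spin to the end raises $\inv$ by $m$ if this spin is $+$, and lowers it by $n-m$ if it is $-$. Thus
\[
\frac{\phi(\Omega_n\ket\eps)}{\phi\ket\eps}=
\begin{cases}z^{-1}q^{m}&\text{if }\eps_1=+,\\ z\,q^{m-n}&\text{if }\eps_1=-.\end{cases}
\]
Both cases occur, and the two values agree exactly when $z^2=q^n$.
\end{proof}

In other words, $\X(n)\neq C(n)$ exactly when $n$ is the level $n_j$ of some $A_j$. The action of $\Omega_n$ on the quotient is then the one that \eqref{eq:twist} prescribes for $A_j$. Now consider the submodules
\[
G_n=\sum_{n'\leq n}\atl_{N,n'}\,\X(n')\ \subseteq\ \X(N),
\]
which increase from $G_{d-2}=0$ to $G_N=\X(N)$. Put $F_{-1}=0$ and $F_j=G_{n_j}$ for $0\leq j\leq r$.

\begin{lemma}\label{lem:layers}
One has $F_r=\X(N)$. Each $F_j/F_{j-1}$ is a quotient of $\W_{A_j}$, and it is non-zero if $j\geq1$.
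\end{lemma}

\begin{proof}
Since $\atl_{N,n}C(n)\subseteq G_{n-2}$, we have $G_n=G_{n-2}$ unless $n$ is one of the $n_j$. This gives $F_r=\X(N)$ and $F_{j-1}=G_{n_j-2}$.

Let $n=n_j$ and choose $\xi\in\X(n)\setminus C(n)$, so that $\X(n)=\CC\xi+C(n)$. Then $w\mapsto w\xi$ is a surjective morphism $\atl_{N,n}\to G_n/G_{n-2}$. It kills the non-monic diagrams by (D1), and it respects \eqref{eq:twist} by lemma \ref{lem:top}. It thus factors through $\W_{A_j}$.

If $j\geq1$, then $n>0$, and we may take $v$ and $v'$ as in (D3). If $v\xi$ were in $G_{n-2}$, then $\xi=v'v\xi$ would be in $C(n)$. So $G_n\neq G_{n-2}$.
\end{proof}

\subsection{Composition factors}

\begin{lemma}\label{lem:factors}
The modules $\X^\pm_{N;d,z}$ and $\W_{N;d,z}$ have the same composition factors, with the same multiplicities. In particular, these multiplicities are all one.
\end{lemma}

\begin{proof}
Fix $q$, $N$ and $d$. For all but finitely many $z$, the pair $(d,z)$ has no A-successor in $\lambda_N$. Lemma \ref{lem:layers} then makes $\X^+_{N;d,z}$ a quotient of $\W_{N;d,z}$, and the two are isomorphic because their dimensions agree. The traces of a given diagram on these two modules are Laurent polynomials in $z$, so they agree for every $z$. The claim for $\X^+$ follows from the linear independence of the characters of simple modules. For $\X^-$, replace $q$ by $q^{-1}$.
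\end{proof}

\begin{corollary}\label{cor:dual}
One has $\mu\leads\nu$ in $\X^+_{N;d,z}$ if and only if $\nu\leads\mu$ in $\X^-_{N;d,z}$.
\end{corollary}

\begin{proof}
By \eqref{eq:dual} and lemma \ref{lem:factors}, $\W_\mu^\vee$ and $\W_\mu$ have the same composition factors for all $\mu\in\lambda_N$. Descending induction on the level, with theorem \ref{thm:GL}(3), gives $\Ls_\mu^\vee\simeq\Ls_\mu$ for every non-problematic $\mu$. So $U\mapsto U^\perp\simeq(\X^-_{N;d,z}/U)^\vee$ is a bijection from the submodules of $\X^-_{N;d,z}$ to those of $\X^+_{N;d,z}$ that replaces each support by its complement.
\end{proof}

\subsection{The layers}

\begin{proof}[Proof of theorem \ref{thm:filt}]
Let $j<r$. By lemma \ref{lem:layers}, $F_{j+1}/F_j$ is a non-zero quotient of $\W_{A_{j+1}}$, so it has $A_{j+1}$ as a composition factor. This factor occurs only once in $\X(N)$, so it does not occur in $F_j/F_{j-1}$. It must then occur in the kernel of the surjection $\W_{A_j}\to F_j/F_{j-1}$. By lemma \ref{lem:order}(2), this kernel contains $\W_{A_{j+1}}$. As $\W_{A_{r+1}}=0$, we obtain surjections
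\[
\W_{A_j}/\W_{A_{j+1}}\longrightarrow F_j/F_{j-1}\qquad(0\leq j\leq r).
\]
The dimensions on the left add up to $\dim\W_{N;d,z}$ and those on the right to $\dim\X(N)$. These totals are equal, so all the surjections are isomorphisms. For $\X^-$, replace $q$ by $q^{-1}$.
\end{proof}

\section{The structure of the XXZ spin chains as $\atl_N$-modules}\label{sec:struc}

The first two assertions of theorem \ref{thm:main} are lemma \ref{lem:factors} and corollary \ref{cor:dual}. It remains to draw the diagram of $\X^+=\X^+_{N;d,z}$. One rule covers all the cases.

\subsection{The rule for the arrows}

The \emph{position} of a pair $\mu\succeq(d,z)$ is $(a,b)$, where $a$ is the largest index with $A_a\preceq\mu$ and $b$ the largest with $B_b\preceq\mu$. By theorem \ref{thm:filt}, a composition factor in position $(a,b)$ lies in layer $a$ of $\X^+$ and in layer $b$ of $\X^-$.

The positions are read from the lists of section \ref{sec:main}. In case (a), the pair $(d,z)$ is at $(0,0)$, an A-successor is at $(1,0)$ and a B-successor is at $(0,1)$. In case (b), the families that appear in the list of the relevant subcase are placed as follows:
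\begin{equation}\label{eq:positions}
D_j:\ (j,j),\qquad S_j:\ (j+1,j),\qquad T_j:\ (j,j+1),\qquad H_j:\ (j+1,j+1).
\end{equation}
In every case $|a-b|\leq1$. Moreover, if $\mu$ and $\nu$ have positions $(a,b)$ and $(a',b')$, then
\begin{equation}\label{eq:rank}
\mu\prec\nu\iff a+b<a'+b'.
\end{equation}
We say that $\nu$ is \emph{one step} from $\mu$ if $(a',b')$ is $(a-1,b)$ or $(a,b+1)$.

\begin{proposition}\label{prop:rule}
Let $\mu$ and $\nu$ be distinct composition factors of $\X^+$, in positions $(a,b)$ and $(a',b')$. Then $\mu\leads\nu$ if and only if
\begin{equation}\label{eq:rule}
a'\leq a,\qquad b'\geq b\qquad\text{and}\qquad(a',b')\neq(a,b).
\end{equation}
The Loewy diagram has an arrow $\mu\to\nu$ exactly when $\nu$ is one step from $\mu$, with one exception: if $(d,z)$ is problematic and $N=2$, it is $S_0\to T_0$.
\end{proposition}

\begin{proof}
The submodule $F_a$ contains the factor $\mu$, so $\mu\leads\nu$ forces $a'\leq a$. If $a'=a$, both factors lie in $F_a/F_{a-1}$, which is a subquotient of $\W_{N;d,z}$. By lemma \ref{lem:order} and \eqref{eq:rank}, $\mu\leads\nu$ is then equivalent to $b'>b$.

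Apply the same argument to the relation $\nu\leads\mu$ in $\X^-$, using corollary \ref{cor:dual}. It shows that $\mu\leads\nu$ in $\X^+$ forces $b'\geq b$, and that for $b'=b$ it is equivalent to $a'<a$.

Thus \eqref{eq:rule} is necessary, and $\mu\leads\nu$ holds whenever $\nu$ is one step from $\mu$. Each such step is an arrow, because it lowers $a-b$ by one and every relation between distinct factors lowers $a-b$.

Suppose now that \eqref{eq:rule} holds and that $\nu$ is not one step from $\mu$. Then $a-b$ drops by two. This happens only in subcase (iii), with $\mu=S_i$, $\nu=T_j$ and $|i-j|\leq1$. For $p=\max(i,j)$, the sequence $S_i,D_p,T_j$ consists of two steps. The pair $D_p$ precedes $S_i$ or $T_j$, so it lies in $\lambda_N$. Unless it is problematic, it is a composition factor, and $\mu\leads\nu$ holds without being an arrow.

If $D_p$ is problematic, then $i=j=0$. For $N\geq4$, the pair $H_0$, of level $4$, can be used in place of $D_0$. For $N=2$, the only factors are $S_0$ and $T_0$. They have level $2$, so $e_1$ acts by zero on both. It does not act by zero on $\X^+$, which is therefore not semisimple. So there is an arrow, and by \eqref{eq:rule} it is $S_0\to T_0$.
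\end{proof}

\subsection{The subcases}

\begin{proof}[End of the proof of theorem \ref{thm:main}]
We list the steps. In case (a), the only possible ones are $(1,0)\to(0,0)$ and $(0,0)\to(0,1)$. In case (b), by \eqref{eq:positions}, the steps from $S_j$ lead to the positions $(j,j)$ and $(j+1,j+1)$, and the steps to $T_j$ start from these same two positions. There are no others.

In subcase (i), only the $D_j$ are present. There is no step, and $\X^+$ is semisimple. In subcase (ii), the two positions hold $D_j$ and $D_{j+1}$, which gives the two zigzags. In subcase (iii), they hold $H_{j-1},D_j$ and $H_j,D_{j+1}$, which gives the diagram drawn in the statement. The exception for problematic pairs is the one in proposition \ref{prop:rule}.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Proposition \ref{prop:rule} explains why about half of the arrows are reversed. Outside subcase (i), the arrows of $\W_{N;d,z}$ go from $(a,b)$ to $(a+1,b)$ and to $(a,b+1)$. Passing to $\X^+$ reverses those that change $a$, and passing to $\X^-$ reverses those that change $b$. In subcase (i), each arrow of the cellular module changes both coordinates. The two filtrations are then opposite to one another, and the sector splits.

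The first layer of the filtration is the image of $\W_{N;d,z}$ under $w\mapsto w\ket{+\dots+}$, which is the morphism of \cite{MDSA} in the form given in \cite[\S3.5]{PSA}. Theorem \ref{thm:filt} shows that its kernel is $\W_{A_1}$. This recovers the injectivity criterion of \cite{MDSA} and the description of the image in \cite[Corollary 5.4]{PSA}. Sectors of negative magnetisation need no separate study, since by \eqref{eq:action} the reversal of all spins identifies $\X^\pm_{N;-d,z}$ with $\X^\mp_{N;d,z^{-1}}$.

The intertwiners between sectors, their exact sequences and the realisation of projective modules in \cite{PSA} are not reproved here. They are not needed for theorem \ref{thm:main}, but they have uses of their own, for instance in the study of degeneracies of the Hamiltonian \cite{HGP}.

\appendix

\section{Problematic pairs}

The next lemma extends theorem \ref{thm:GL}(3) and relies on that theorem alone. Its proof is a condensed form of the count in \cite[Proposition C.4]{PSA}.

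\begin{lemma}\label{lem:problematic}
Let $q^2=-1$, $N=2n\geq2$ and $\mu=(0,\pm q)$. The composition factors of $\W_\mu$ are the $\Ls_\nu$ with $\mu\prec\nu\in\lambda_N$, each with multiplicity one.
\end{lemma}

\begin{proof}
All these factors occur, by theorem \ref{thm:GL}(2), so it suffices to show that their dimensions add up to $\binom{2n}{n}$. By the list of subcase (iii), there are two pairs $\nu$ on each of the levels $2,4,\dots,2n$, and each precedes all those of higher level. Let $\Sigma_i$ be the total dimension of the $\Ls_\nu$ of level at least $2i$. Theorem \ref{thm:GL}(3), applied to the two cellular modules of level $2i$, gives $\Sigma_i+\Sigma_{i+1}=2\binom{2n}{n+i}$ for $1\leq i\leq n$. As $\Sigma_{n+1}=0$,
\[
\Sigma_1=2\sum_{i=1}^n(-1)^{i-1}\binom{2n}{n+i}=\binom{2n}{n},
\]
where the last equality is the expansion of $(1-1)^{2n}=0$.
\end{proof}

\begin{thebibliography}{99}

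\bibitem{PS}
V.~Pasquier and H.~Saleur.
Common structures between finite systems and conformal field theories through quantum groups.
\emph{Nucl. Phys. B} 330 (1990), 523.

\bibitem{GL}
J.~J.~Graham and G.~I.~Lehrer.
The representation theory of affine Temperley-Lieb algebras.
\emph{Enseign. Math.} 44 (1998), 173--218.

\bibitem{MDSA}
A.~Morin-Duchesne and Y.~Saint-Aubin.
A homomorphism between link and XXZ modules over the periodic Temperley-Lieb algebra.
\emph{J. Phys. A} 46 (2013), 285207.

\bibitem{GRS}
A.~M.~Gainutdinov, N.~Read and H.~Saleur.
Bimodule structure in the periodic $g\ell(1|1)$ spin chain.
\emph{Nucl. Phys. B} 871 (2013), 289--329.

\bibitem{FF}
B.~L.~Feigin and D.~B.~Fuchs.
Representations of the Virasoro algebra.
In \emph{Representation of Lie groups and related topics}, Gordon and Breach, 1990, 465--554.

\bibitem{PSA}
T.~Pinet and Y.~Saint-Aubin.
Spin chains as modules over the affine Temperley-Lieb algebra.
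arXiv:2205.02649 (2022). Statement numbers refer to the arXiv text.

\bibitem{IMD}
Y.~Ikhlef and A.~Morin-Duchesne.
Fusion in the periodic Temperley-Lieb algebra: general definition of a bifunctor.
arXiv:2509.11756 (2025).

\bibitem{BKW}
R.~J.~Baxter, S.~B.~Kelland and F.~Y.~Wu.
Equivalence of the Potts model or Whitney polynomial with an ice-type model.
\emph{J. Phys. A} 9 (1976), 397--406.

\bibitem{RH}
S.~Ryom-Hansen.
The Ariki-Terasoma-Yamada tensor space and the blob algebra.
\emph{J. Algebra} 324 (2010), 2658--2675.

\bibitem{Green}
R.~M.~Green.
On representations of affine Temperley-Lieb algebras.
In \emph{Algebras and modules II}, CMS Conf. Proc. 24, Amer. Math. Soc., 1998.

\bibitem{Alperin}
J.~L.~Alperin.
Diagrams for modules.
\emph{J. Pure Appl. Algebra} 16 (1980), 111--119.

\bibitem{HGP}
Y.~Hu, F.~Gerken and T.~Posske.
Hidden twisted sectors and exponential degeneracy in root-of-unity XXZ Heisenberg chains.
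arXiv:2602.15098 (2026).

\end{thebibliography}

\end{document}
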